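\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{Birch's theorem and systems of forms without zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $F_1, \ldots, F_r$ be forms of odd degree $d$ in $s$ variables over a
field $K$. If diagonal forms of odd degree in many variables have
non-trivial zeros over $K$, then by a theorem of Birch the $F_i$ have a
common non-trivial zero as soon as $s$ is large enough. We show that the
number of variables required need not grow linearly with $r$. There is a
subfield of $\R$ over which every binary cubic form has a non-trivial
zero, but over which, for every $m$, some non-singular system of $4^m$
cubic forms in $6^m$ variables has none. In higher degrees we obtain
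similar examples with $r^{2-\varepsilon}$ variables. We also give
superlinear lower bounds over a Euclidean field, and over fields satisfying
Birch's hypothesis in all odd degrees at once.
\end{abstract}
\maketitle

\section{Introduction}
Let $F_1, \ldots, F_r \in K[X_1, \ldots, X_s]$ be forms of odd degree $d$
over a field $K$ of characteristic zero. We call the system
\textit{anisotropic} if
\[
  F_1(\mathbf{x}) = \ldots = F_r(\mathbf{x}) = 0
\]
has no solution $\mathbf{x} \in K^s \setminus \{\mathbf{0}\}$, and we write
$N_d(r;K)$ for the supremum of all $s$ for which there is an anisotropic
system. Birch \cite{B} proved that $N_d(r;K)$ is finite for every number
field $K$. His argument needs only one property of $K$, namely that
diagonal forms of odd degree at most $d$ in sufficiently many variables
have non-trivial zeros. Following Lampert and Snowden \cite{LS}, we call
$K$ a \textit{Birch field} if it has this property for all odd $d$.

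The best one can hope for in Birch's theorem is a bound
\begin{equation}
\label{linear}
  N_d(r;K) \ll_{d,K} r,
\end{equation}
and there is some evidence for it. By the theorem of Lang and Nagata
(\cite{L}, \cite{N}), we have $N_d(r;K) \le d^i r$ for every $C_i$-field.
If all binary forms of odd degree over $K$ have non-trivial zeros, then
$N_d(r;K)=r$ (see \cite{P}, Chapter 4). Over $\Q$, Rydin Myerson \cite{RM}
established the Hasse principle for non-singular systems of $r$ cubic
forms in at least $25r$ variables. For arbitrary rational cubic systems,
Schmidt's bound $N_3(r;\Q) \ll r^5$ from \cite{S} was lowered to $O(r^4)$
by Dietmann \cite{D} and recently to $30r^2$ by Dietmann and Wooley
\cite{DW}. Lampert, Snowden and Ziegler \cite{LSZ} obtained bounds
polynomial in $r$ for all odd degrees and all number fields. On the other
hand, as far as we are aware, all known lower bounds for fixed $d$ and $K$
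are linear in $r$. For $N_3(r;\Q_2)$, for instance, the lower bound
recorded in \cite{DW} is $9r+\lfloor r/3 \rfloor$, and in the large
$p$-adic examples of Arkhipov and Karatsuba \cite{AK} the degree tends to
infinity.

We show that \eqref{linear} is false in the generality of Birch's theorem.
It fails by a power of $r$ already for cubic forms, even when a single
cubic form needs only two variables.

\begin{theorem}
\label{cubic}
There is a subfield $K$ of $\R$ with the following properties.
\begin{itemize}
\item[(i)] Every binary cubic form over $K$ has a non-trivial zero.
\item[(ii)] For every $m \ge 1$ there is an anisotropic system of $4^m$
cubic forms in $6^m$ variables over $K$, whose coefficients are
algebraically independent over $\Q$.
\end{itemize}
In particular,
\[
  N_3(r;K) \gg r^{\log 6/\log 4}, \qquad
  \frac{\log 6}{\log 4} = 1.292\ldots
\]
\end{theorem}

The systems in (ii) are generic, so by Bertini's theorem they define
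non-singular complete intersections. Thus a non-singularity hypothesis
does not restore \eqref{linear}. We also obtain a lower bound for any
procedure which solves cubic systems by linear algebra and by cubic
equations in one unknown.

\begin{corollary}
Consider the system of $4^m$ cubic forms in $6^m$ variables with
indeterminate coefficients, and let $k_0$ be the field generated over $\Q$
by these coefficients. If $k_0 \subset k_1 \subset \ldots \subset k_n$ is
a tower of extensions of degree three, then the system has no non-trivial
zero over $k_n$.
\end{corollary}
\begin{proof}
Embed $k_0$ into the field $K$ of Theorem \ref{cubic} by sending the
indeterminates to the coefficients of the system in (ii). By (i), every
cubic polynomial over $K$ has a root in $K$, so the embedding extends
successively to $k_1, \ldots, k_n$. A non-trivial zero over $k_n$ would
therefore contradict (ii).
\end{proof}

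The field constructed for Theorem \ref{cubic} satisfies the hypothesis of
Birch's theorem for $d=3$, but it has anisotropic diagonal quintic forms in
arbitrarily many variables. Imposing the hypothesis in all odd degrees
still does not give \eqref{linear}, nor any prescribed bound of the shape
$r^{1+o(1)}$.

\begin{theorem}
\label{birchfield}
Let $\varepsilon(r)$ be a positive function tending to zero as
$r \to \infty$. Then there is a Birch field $K \subset \R$ such that
\[
  N_d(r;K) \ge r^{1+\varepsilon(r)}
\]
for all sufficiently large $r$ and all odd $d \ge 3$.
\end{theorem}

The fields in these two theorems have infinitely many square classes. With
a smaller exponent this can be avoided. Recall that an ordered field is
\textit{Euclidean} if all its positive elements are squares, so that its
quadratic forms behave as they do over $\R$.

\begin{theorem}
\label{euclid}
There is a Euclidean field $K$ over which every binary cubic form has a
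non-trivial zero, and for which $N_3(r;K) \gg r^{1.02}$.
\end{theorem}

All our examples rest on the classical remark that a diagonal form of
degree $\ell$ over a valued field is anisotropic if the values of its
coefficients are distinct modulo $\ell$ times the value group. Birch's
hypothesis limits the use of this remark for odd $\ell \le d$, but not for
$\ell=2$ or $\ell>d$. The main step is to construct a small system of
degree $d$ whose equations imply equations of degree $\ell>d$ of nearly
diagonal shape. The simplest case is
\[
  F_j = Q_0 Y_j + Q_1 Y_{j+1} + Q_2 Y_{j+2} \quad (0 \le j \le 3),
\]
for which
\[
  Q_0 F_e + Q_1 F_{e+1} + Q_2 F_{e+2} \equiv
  Q_0^2 Y_e + Q_1^2 Y_{e+2} + Q_2^2 Y_{e+4} \pmod 2 \quad (e=0,1).
\]
We take $Q_a$ to be an anisotropic quadratic form in $Y_{2a}, Y_{2a+1}$ and
use a valuation extending the $2$-adic one. Then the four cubic forms $F_j$
control two quintic forms in all six variables. The congruence survives
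taking tensor powers, which accounts for the numbers $4^m$ and $6^m$. For
Theorem \ref{euclid} we need an exact identity instead, and we obtain it by
adapting a construction of Alon, Moitra and Sudakov \cite{AMS} from graph
theory.

In higher degrees the method gives exponents approaching two.

\begin{theorem}
\label{higher}
Let $d \ge 3$ be odd, and let $\ell$ be the least prime exceeding $d$. Then
there is a subfield $K$ of $\R$ over which every binary form of odd degree
at most $d$ has a non-trivial zero, and for which
$N_d(r;K) \gg_d r^{\beta_d}$, where $\beta_d>1$ and
\begin{equation}
\label{beta}
  \beta_d \ge 2-\frac{\log (2(\ell-d))}{\log (d/2)}.
\end{equation}
\end{theorem}

If $d \to \infty$ through values for which $d+2$ is prime, then the right
hand side of \eqref{beta} tends to $2$. Since $\ell-d \ll d^{0.525}$ by the
theorem of Baker, Harman and Pintz \cite{BHP}, we also have
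$\beta_d \ge 1.47$ for all large odd $d$.

Our fields have infinite transcendence degree over $\Q$, and we do not
decide whether \eqref{linear} holds for number fields. Theorem
\ref{birchfield} shows that a proof for number fields would have to use
more than the fact that they are Birch fields.

\section{Anisotropic systems}
\label{main}
Throughout, a valuation on a field $K$ is a homomorphism $v: K^* \to \R$
with $v(x+y) \ge \min\{v(x),v(y)\}$, where $v(0)=\infty$. If one term of a
finite sum has smaller value than all the others, then the sum has the same
value as this term.

Let $3 \le d<\ell$ be odd integers, not necessarily prime, and put
\[
  g=\frac{\ell-d}{2}, \qquad h=\frac{\ell-1}{2}.
\]
Let $q$ be a power of $2$ with $g<q \le h$, let $L \ge 2$ and $m \ge 1$ be
integers, and define
\begin{equation}
\label{RS}
  R=q+g(L-1), \qquad S=qL.
\end{equation}
Note that $S-R=(q-g)(L-1)>0$. We use the index sets
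\[
  A=\{0,\ldots,L-1\}^m, \quad E=\{0,\ldots,q-1\}^m, \quad
  J=\{0,\ldots,R-1\}^m,
\]
and the $S^m$ variables $X_{a,e}$ $(a \in A,\ e \in E)$. Given elements
$t_a$ $(a \in A)$ and $\tau_e$ $(e \in E)$ of $K$, let
\[
  Q_a=\sum_{e \in E} \tau_e X_{a,e}^2 \quad (a \in A).
\]
We now introduce auxiliary variables $T_1, \ldots, T_m$, write
$T^\nu=T_1^{\nu_1} \cdots T_m^{\nu_m}$, and put
\[
  \Lambda=\sum_{a \in A} Q_a T^a.
\]
The vectors $qa+e$ $(a \in A,\ e \in E)$ are distinct. We can therefore
define a $K[X]$-linear map $\Phi: K[X][T] \to K[X]$ by
\[
  \Phi(T^{qa+e})=t_a Q_a^{h-q} X_{a,e} \quad (a \in A,\ e \in E),
\]
and $\Phi(T^\nu)=0$ for all other monomials $T^\nu$. Our system is
\begin{equation}
\label{system}
  F_j=\Phi(T^j \Lambda^{q-g}) \quad (j \in J).
\end{equation}
It consists of $R^m$ forms of degree $2(q-g)+2(h-q)+1=d$.

\begin{lemma}
\label{identity}
For each $e \in E$ we have
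\[
  \sum_{j \in J} C_{e,j} F_j = \sum_{a \in A} t_a Q_a^h X_{a,e}
  + 2 \sum_{\nu} D_\nu \Phi(T^{\nu+e}),
\]
where the $C_{e,j}$ and the $D_\nu$ are forms in the $Q_a$ with integer
coefficients, of degrees $g$ and $q$, respectively.
\end{lemma}
\begin{proof}
In each $T_i$, the polynomial $T^e \Lambda^g$ has degree at most
$q-1+g(L-1)=R-1$. Hence
\[
  T^e \Lambda^g=\sum_{j \in J} C_{e,j} T^j
\]
with $C_{e,j}$ of the stated kind. Multiplying by $\Lambda^{q-g}$ and
applying $\Phi$ gives
\[
  \sum_{j \in J} C_{e,j} F_j=\Phi(T^e \Lambda^q).
\]
As $q$ is a power of $2$, raising to the $q$-th power is additive modulo
$2$. Thus
\[
  \Lambda^q=\sum_{a \in A} Q_a^q T^{qa}+2\sum_\nu D_\nu T^\nu
\]
with $D_\nu$ of the stated kind, and the lemma follows from the definition
of $\Phi$.
\end{proof}

The next lemma shows that, for suitable $t_a$ and $\tau_e$, the system
\eqref{system} is anisotropic, as are all systems congruent to it modulo
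$2$.

\begin{lemma}
\label{key}
Let $\Gamma$ be a subgroup of $\R$, and let $v$ be a valuation on $K$ with
$v(K^*) \subset \Gamma$ and $v(2)=1$. Suppose that
\begin{itemize}
\item[(i)] all $v(t_a)$ and all $v(\tau_e)$ lie in the interval $[0,1/d]$,
\item[(ii)] the $v(\tau_e)$ $(e \in E)$ are distinct modulo $2\Gamma$,
\item[(iii)] the $v(t_a)$ $(a \in A)$ are distinct modulo $\ell\Gamma$.
\end{itemize}
Let $G_j \in K[X]$ $(j \in J)$ be forms of degree $d$ whose coefficients
have non-negative value. Then the system $F_j+2G_j$ $(j \in J)$ is
anisotropic over $K$.
\end{lemma}
\begin{proof}
Suppose that $\mathbf{x}=(x_{a,e})$ is a non-trivial zero, and put
$\lambda_a=Q_a(\mathbf{x})$. By (ii), the non-zero terms of
$Q_a(\mathbf{x})$ have distinct values, so
\begin{equation}
\label{norm}
  v(\lambda_a)=\min_{e \in E} \bigl( v(\tau_e)+2v(x_{a,e}) \bigr).
\end{equation}
In particular, $\lambda_a=0$ only if $x_{a,e}=0$ for all $e$. Hence the set
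$A'=\{a \in A: \lambda_a \ne 0\}$ is non-empty, and
$\mu=\min_a v(\lambda_a)$ is finite. By (i) and \eqref{norm},
\begin{equation}
\label{size}
  v(x_{a,e}) \ge \frac{\mu}{2}-\frac{1}{2d} \quad (a \in A,\ e \in E).
\end{equation}
We estimate the values of the sums
\[
  \Sigma_e=\sum_{a \in A'} t_a \lambda_a^h x_{a,e} \quad (e \in E)
\]
in two ways.

First, since $F_j(\mathbf{x})=-2G_j(\mathbf{x})$, Lemma \ref{identity}
shows that $\Sigma_e$ is obtained by evaluating
\[
  -2 \sum_{j \in J} C_{e,j} G_j - 2\sum_\nu D_\nu \Phi(T^{\nu+e})
\]
at $\mathbf{x}$. By \eqref{size}, at this point each $C_{e,j}G_j$ has value
at least
\[
  g\mu+d\left(\frac{\mu}{2}-\frac{1}{2d}\right)
  =\frac{\ell\mu}{2}-\frac12,
\]
and each $D_\nu \Phi(T^{\nu+e})$ has value at least
\[
  q\mu+(h-q)\mu+\frac{\mu}{2}-\frac{1}{2d}
  =\frac{\ell\mu}{2}-\frac{1}{2d}.
\]
As $v(2)=1$, we conclude that
\begin{equation}
\label{small}
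  v(\Sigma_e) \ge \frac{\ell\mu}{2}+\frac12 \quad (e \in E).
\end{equation}

Secondly, consider the numbers
\[
  W_a=v(t_a)+\frac{\ell}{2} v(\lambda_a) \quad (a \in A').
\]
If $W_a=W_{a'}$, then $2(v(t_a)-v(t_{a'})) \in \ell\Gamma$. Since $\ell$ is
odd, this implies $v(t_a)-v(t_{a'}) \in \ell\Gamma$, and so $a=a'$ by
(iii). Hence there is a unique $b \in A'$ for which $W_b$ is minimal.
Choose $e \in E$ at which the minimum in \eqref{norm} is attained for
$a=b$. Then by \eqref{norm},
\[
  v(t_a \lambda_a^h x_{a,e}) \ge W_a-\frac{v(\tau_e)}{2}
  \quad (a \in A'),
\]
with equality for $a=b$. The term of $\Sigma_e$ with $a=b$ thus has smaller
value than all others. Comparing $W_b$ with $W_a$ for an index $a$ with
$v(\lambda_a)=\mu$, and using (i), we get
\[
  v(\Sigma_e)=W_b-\frac{v(\tau_e)}{2} \le W_b
  \le \frac{\ell\mu}{2}+\frac1d.
\]
As $d \ge 3$, this contradicts \eqref{small}.
\end{proof}

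\section{Valued subfields of the reals}
\label{fields}
We next construct fields to which Lemma \ref{key} applies. Fix an odd
integer $d \ge 3$, a countable set $I$, and a prime $p(i)$ for each
$i \in I$. Choose $\gamma_i \in (0,1/d)$ such that $1$ and the $\gamma_i$
$(i \in I)$ are linearly independent over $\Q$, and let
\begin{equation}
\label{gamma}
  \Gamma=\Q \oplus \bigoplus_{i \in I} \Z_{(p(i))} \gamma_i \subset \R,
\end{equation}
where $\Z_{(p)}$ is the ring of rational numbers with denominator prime to
$p$. For each prime $p$, the $\gamma_i$ with $p(i)=p$ are then distinct
modulo $p\Gamma$.

\begin{lemma}
\label{zorn}
There are a subfield $K$ of $\R$, a valuation $v$ on $K$ with
$v(K^*) \subset \Gamma$ and $v(2)=1$, and elements $u_i \in K$ $(i \in I)$,
algebraically independent over $\Q$ and with $v(u_i)=\gamma_i$, such that
the following holds for every odd $n \ge 1$.
\begin{itemize}
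\item[(i)] If $k\Gamma=\Gamma$ for all odd $k$ with $1 \le k \le n$, then
every binary form of degree $n$ over $K$ has a non-trivial zero.
\item[(ii)] If $\Gamma/n\Gamma$ is finite, then every diagonal form of
degree $n$ over $K$ in more than $|\Gamma/n\Gamma|$ variables has a
non-trivial zero.
\end{itemize}
\end{lemma}
\begin{proof}
The facts on valuations used below can be found in Chapter II of
\cite{Neu}. Choose algebraically independent real numbers $u_i$, and let
$K_0=\Q(u_i: i \in I)$. The formula
\[
  v_0\Bigl( \sum_\nu c_\nu u^\nu \Bigr)
  =\min_\nu \Bigl( \operatorname{ord}_2(c_\nu)+\sum_i \nu_i \gamma_i \Bigr)
  \quad (c_\nu \in \Q)
\]
defines a valuation on $K_0$ with values in $\Gamma$. Consider all pairs
$(K,v)$, where $K$ is a field with $K_0 \subset K \subset \R$ and $v$ is a
valuation on $K$ extending $v_0$ with $v(K^*) \subset \Gamma$. By Zorn's
lemma there is a maximal pair $(K,v)$. Let $\hat{K}$ be the completion of
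$K$ with respect to $v$. It has the same value group as $K$.

For (i) it suffices to show that every polynomial of degree $n$ over $K$
has a root in $K$. Such a polynomial has an irreducible factor $f$ of odd
degree, and $f$ has a real root $\alpha$. Over $\hat{K}$, the polynomial
$f$ has an irreducible factor $f_1$ of odd degree $k \le n$. The field
$K(\alpha)$ embeds over $K$ into $M=\hat{K}[X]/(f_1)$, and $v$ extends to
$M$ by
\[
  v(z)=\frac1k\, v\bigl(N_{M/\hat{K}}(z)\bigr).
\]
This gives an extension of $v$ to $K(\alpha)$ with values in
$k^{-1}\Gamma=\Gamma$. By maximality, $\alpha \in K$.

For (ii) we first show that every $c \in K^*$ with $v(c) \in n\Gamma$ is an
$n$-th power in $K$. Extracting one root at a time, we may assume that $n$
is an odd prime. Let $\alpha$ be the real $n$-th root of $c$, and extend
$v$ to $K(\alpha)$. Then $v(\alpha)=v(c)/n \in \Gamma$. By maximality, it
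is enough to check that the value group of $K(\alpha)$ is contained in
$\Gamma$.

\medskip\noindent
\textbf{Case I:} $v(\alpha) \notin v(K^*)$. Then $v(K^*)$ has index $n$ in
$v(K^*)+\Z v(\alpha)$. The ramification index of $K(\alpha)/K$ is at most
$n$, so the value group of $K(\alpha)$ is
$v(K^*)+\Z v(\alpha) \subset \Gamma$.

\medskip\noindent
\textbf{Case II:} $v(\alpha) \in v(K^*)$. After dividing $\alpha$ by an
element of $K$ we may assume that $v(c)=0$. The residue characteristic is
$2$, so $X^n-c$ has separable reduction. The minimal polynomial of $\alpha$
over $\hat{K}$ therefore has separable reduction as well, and by Hensel's
lemma this reduction is irreducible. Hence $\hat{K}(\alpha)/\hat{K}$ is
unramified, and the value group of $K(\alpha)$ is $v(K^*)$.

\medskip
Now let $c_1 X_1^n+\ldots+c_s X_s^n$ be a diagonal form with
$s>|\Gamma/n\Gamma|$. We may assume that no $c_i$ vanishes. Then there are
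$i \ne j$ with $v(-c_i/c_j) \in n\Gamma$. Thus $-c_i/c_j$ is an $n$-th
power, which yields a non-trivial zero.
\end{proof}

\section{Systems of cubic forms}
We can now deduce the first two theorems by choosing the parameters.

\begin{proof}[Proof of Theorem \ref{cubic}]
Let $d=3$, and let $I$ be the disjoint union of two countably infinite sets
$I_0$ and $I_1$. Put $p(i)=2$ on $I_0$ and $p(i)=5$ on $I_1$, and let $K$
be the field from Lemma \ref{zorn}. Since $3\Gamma=\Gamma$, every binary
cubic form over $K$ has a non-trivial zero.

In section \ref{main} take $\ell=5$, $q=2$ and $L=3$, so that $g=1$, $h=2$,
$R=4$ and $S=6$. For the $\tau_e$ choose distinct $u_i$ with $i \in I_0$,
and for the $t_a$ choose distinct $u_i$ with $i \in I_1$. For the
coefficients of the $G_j$ choose distinct $u_i$ which have not yet been
used. The hypotheses of Lemma \ref{key} are satisfied, so the $4^m$ cubic
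forms $F_j+2G_j$ in $6^m$ variables form an anisotropic system. The
coefficients of the $G_j$ are algebraically independent over the field
generated by those of the $F_j$. Hence the coefficients of the $F_j+2G_j$
are algebraically independent over $\Q$.

Finally, $N_3(r;K)$ is non-decreasing in $r$, so for $4^m \le r<4^{m+1}$ we
obtain
\[
  N_3(r;K) \ge 6^m>\frac16\, r^{\log 6/\log 4}. \qedhere
\]
\end{proof}

For a Birch field, each odd $\ell$ can be used for only finitely many $m$.
We therefore let $\ell$ grow slowly with $r$.

\begin{proof}[Proof of Theorem \ref{birchfield}]
For $k \ge 1$ let $\ell_k=2^{2^k}+1$, and let $p_k$ be a prime factor of
$\ell_k$. The Fermat numbers $\ell_k$ are pairwise coprime, so the $p_k$
are distinct odd primes. In section \ref{main} we may take
\[
  d=3, \qquad \ell=\ell_k, \qquad q=h=\frac{\ell_k-1}{2}, \qquad L=2.
\]
Then $g=q-1$, and the numbers \eqref{RS} become $R_k=\ell_k-2$ and
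$S_k=\ell_k-1$. Define $\delta_k>0$ by $S_k=R_k^{1+\delta_k}$. As
$\varepsilon(r) \to 0$, we can choose integers $r_1<r_2<\ldots$ such that
$r_k \ge R_k$ and
\begin{equation}
\label{threshold}
  r^{\delta_k} \ge S_k\, r^{\varepsilon(r)} \quad (r \ge r_k).
\end{equation}
Let $I$ be the disjoint union of sets $I_0, I_1, I_2, \ldots$, where $I_0$
is countably infinite and $|I_k|=r_{k+1}$ for $k \ge 1$. Put $p(i)=2$ on
$I_0$ and $p(i)=p_k$ on $I_k$, and let $K$ be the field from Lemma
\ref{zorn}, with $d=3$.

If $n$ is odd, then all summands in \eqref{gamma} are $n$-divisible, except
for the finitely many with $p(i) \mid n$. Hence $\Gamma/n\Gamma$ is finite,
and $K$ is a Birch field by Lemma \ref{zorn}(ii).

Now let $r \ge r_1$. Choose $k$ with $r_k \le r<r_{k+1}$, and $m \ge 1$
with $R_k^m \le r<R_k^{m+1}$. Since $|A|=2^m \le r<|I_k|$, we can take the
$t_a$ to be distinct $u_i$ with $i \in I_k$. Their values are distinct
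modulo $p_k\Gamma$, and hence modulo $\ell_k\Gamma$. For the $\tau_e$ we
take distinct $u_i$ with $i \in I_0$. Lemma \ref{key} with $G_j=0$ and
\eqref{threshold} now give
\[
  N_3(r;K) \ge S_k^m>\frac{r^{1+\delta_k}}{S_k} \ge r^{1+\varepsilon(r)}.
\]

To pass to odd $d>3$, let $Q$ be a diagonal quadratic form in all the
variables, whose coefficients are distinct $u_i$ with $i \in I_0$. As in
\eqref{norm}, the form $Q$ is anisotropic. Multiplying each form of an
anisotropic cubic system by $Q^{(d-3)/2}$ therefore shows that
$N_d(r;K) \ge N_3(r;K)$.
\end{proof}

\section{Cubic forms over Euclidean fields}
In this section the residue field will be $\R$, so multiples of $2$ can no
longer be neglected. We replace Lemma \ref{identity} by an exact identity.
Its variables are indexed by pairs of words, and it is based on exchanging
letters between the two words. This operation is taken from the second
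construction of dense graphs with large induced matchings in \cite{AMS},
\S2.2. Where that paper uses an error correcting code, we use a polynomial
of low degree in the Hamming distance. This device goes back to Frankl and
Wilson \cite{FW}, and Hrube\v{s} \cite{H} used it to remove cross terms
from composition formulas for sums of squares.

\begin{lemma}
\label{exact}
Let $k \ge 1$, $m=4k$, $A=\{1,\ldots,16\}^m$ and $\rho=2^{36}/27$. Let
$t_a \in K$ $(a \in A)$, and in the $2^{32k}$ variables $X_{a,e}$
$(a,e \in A)$ put
\[
  Q_a=\sum_{e \in A} X_{a,e}^2.
\]
Then the quintic forms
\begin{equation}
\label{quintic}
  \sum_{a \in A} t_a Q_a^2 X_{a,e} \quad (e \in A)
\end{equation}
all lie in an ideal of $K[X]$ generated by at most $2\rho^k$ cubic forms.
\end{lemma}
\begin{proof}
For $D \subset \{1,\ldots,m\}$, let $\sigma_D$ be the permutation of
$A \times A$ which exchanges the $i$-th letters of the two words for all
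$i \in D$. Let
\[
  P(z)=\prod_{i=1}^k \Bigl(1-\frac{z}{i}\Bigr), \qquad
  \omega_D=(-1)^{|D|} P(|D|).
\]
Then $\omega_\emptyset=1$, and $\omega_D=0$ for $1 \le |D| \le k$. Write
$Y_{a,e}=t_a Q_a X_{a,e}$. We use two families of cubic forms. The first is
\[
  G_{a,e}=\sum_D \omega_D Y_{\sigma_D(a,e)} \quad (a,e \in A).
\]
The second is indexed by a set $D$ with $|D|>k$, a word $c$ on the
complement of $D$, and $e \in A$. It is given by
\[
  H_{D,c,e}=\sum_{a} Q_a X_{\sigma_D(a,e)},
\]
where the sum is over all $a \in A$ which agree with $c$ outside $D$. For
all these $a$, the first word of $\sigma_D(a,e)$ is the same, namely the
word $b=b(D,c,e)$ which agrees with $e$ on $D$ and with $c$ outside $D$.
Consequently
\[
  \sum_{a \in A} Q_a G_{a,e}=\sum_{a \in A} t_a Q_a^2 X_{a,e}
  +\sum_{|D|>k} \omega_D \sum_c t_{b} Q_{b} H_{D,c,e}.
\]
Thus the forms \eqref{quintic} lie in the ideal generated by the two
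families. It remains to show that each family spans a space of dimension at
most $\rho^k$.

The number of forms in the second family is
\[
  \sum_{i>k} \binom{m}{i} 16^{2m-i}
  \le 16^{2m} \Bigl(\frac{3}{16}\Bigr)^k \sum_{i=0}^m \binom{m}{i} 3^{-i}
  =2^{32k} \Bigl(\frac{3}{16}\Bigr)^k \Bigl(\frac43\Bigr)^{4k}=\rho^k.
\]
For the first family, the dimension is at most the rank of the operator
$\Omega=\sum_D \omega_D \sigma_D$ on
\[
  \Q^{A \times A}=(\Q^{16} \otimes \Q^{16})^{\otimes m}.
\]
Split each of the $m$ factors into its symmetric part, of dimension $136$,
and its alternating part, of dimension $120$. For
$Z \subset \{1,\ldots,m\}$, let $V_Z$ be the tensor product of the
symmetric parts at the places in $Z$ and the alternating parts elsewhere.
On $V_Z$, the map $\sigma_D$ acts as $(-1)^{|D \setminus Z|}$, so $\Omega$
acts as the scalar
\begin{equation}
\label{eigen}
  \sum_D (-1)^{|D \cap Z|} P(|D|).
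\end{equation}
Now $P(|D|)$ is a polynomial of degree at most $k$ in the indicator vector
of $D$. If $|Z|>k$, then each of its monomials omits some coordinate in
$Z$, and summing over this coordinate first shows that the monomial
contributes zero to \eqref{eigen}. Hence $\Omega$ vanishes on $V_Z$ for
$|Z|>k$. Using $136 \cdot 120 \le 128^2$ and $k \le m/2$, we find that
\[
  \operatorname{rank} \Omega
  \le \sum_{i \le k} \binom{m}{i} 136^i\, 120^{m-i}
  \le 128^m\, 3^k \sum_{i=0}^m \binom{m}{i} 3^{-i}
  =2^{28k}\, 3^k \Bigl(\frac43\Bigr)^{4k}=\rho^k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
For a subgroup $\Delta$ of $\R$, let $\R((t^\Delta))$ be the field of Hahn
series with real coefficients and exponents in $\Delta$, valued by the
least exponent. We use the following standard facts (see \cite{ADH},
Chapter 3). This field is henselian, it has no proper valued field
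extension with the same value group and residue field, and it is real
closed if $\Delta$ is divisible.

Let $\gamma_1, \gamma_2, \ldots$ be real numbers which are linearly
independent over $\Q$, and put
\[
  \Gamma=\bigoplus_{i \ge 1} \Z_{(5)} \gamma_i, \qquad
  K=\R((t^\Gamma)) \subset \R((t^\R)).
\]
Suppose that $\alpha \in \R((t^\R))$ has degree $n \le 3$ over $K$. As $K$
is henselian, we have $v(z)=v(N_{K(\alpha)/K}(z))/n$ for
$z \in K(\alpha)^*$. Since $n\Gamma=\Gamma$, the field $K(\alpha)$ has
value group $\Gamma$. Its residue field is $\R$, so $\alpha \in K$. As
$\R((t^\R))$ is real closed, it follows that $K$ is Euclidean and that
every cubic polynomial over $K$ has a root in $K$.

Apply Lemma \ref{exact}, taking the $t_a$ to be distinct elements of the
form $t^{\gamma_i}$. Let $\mathbf{x}=(x_{a,e})$ be a non-zero vector over
$K$, and put $\mu_a=\min_e v(x_{a,e})$. Non-zero squares have positive
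leading coefficient, so $v(Q_a(\mathbf{x}))=2\mu_a$. The $v(t_a)$ are
distinct modulo $5\Gamma$, so the numbers $v(t_a)+5\mu_a$ attain their
minimum at a unique index $b$. Choose $e$ with $v(x_{b,e})=\mu_b$. For this
$e$, the term of \eqref{quintic} with $a=b$ has smaller value at
$\mathbf{x}$ than all others, and so \eqref{quintic} does not vanish at
$\mathbf{x}$.

The cubic forms from Lemma \ref{exact} therefore form an anisotropic
system, whence $N_3(r;K) \ge 2^{32k}$ for $r \ge 2\rho^k$. Since
$\log_2 \rho<31.25$, we have $2^{32}>\rho^{1.02}$. The theorem follows on
taking $k$ as large as possible.
\end{proof}

\section{Forms of higher degree}
It remains to prove Theorem \ref{higher}. Let $\ell$ be the least prime
exceeding $d$, and let $I$ be the disjoint union of two countably infinite
sets $I_0$ and $I_1$. Put $p(i)=2$ on $I_0$ and $p(i)=\ell$ on $I_1$, and
let $K$ be the field from Lemma \ref{zorn}. We have $k\Gamma=\Gamma$ for
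all odd $k$ with $1 \le k \le d$, so every binary form of odd degree at
most $d$ over $K$ has a non-trivial zero.

Define $g$ and $h$ as in section \ref{main}, and let $q$ be the largest
power of $2$ not exceeding $h$. Then $2q>h>d/2$. By Bertrand's postulate
$\ell \le 2d-1$, so
\[
  2g=\ell-d \le \frac{\ell-1}{2}=h<2q.
\]
Thus $g<q \le h$, as required. Take $L=\lfloor q/g \rfloor+1 \ge 2$. Then
the numbers \eqref{RS} satisfy
\[
  R \le 2q, \qquad S>\frac{q^2}{g}, \qquad S>R.
\]
For any $m$, choose the $\tau_e$ to be distinct $u_i$ with $i \in I_0$, and
the $t_a$ to be distinct $u_i$ with $i \in I_1$. Lemma \ref{key} gives
$N_d(R^m;K) \ge S^m$. Hence $N_d(r;K) \gg_d r^{\beta_d}$ with
$\beta_d=\log S/\log R>1$. Finally,
\[
  \beta_d \ge \frac{\log (q^2/g)}{\log (2q)}
  =2-\frac{\log (4g)}{\log (2q)}
  \ge 2-\frac{\log (2(\ell-d))}{\log (d/2)},
\]
which is \eqref{beta}. This completes the proof of Theorem \ref{higher}.

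\end{document}
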